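\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\std}{\mathfrak{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}

\title{The Bondal--Polishchuk Conjecture for Surfaces\\
with an Anticanonical Cycle of Length Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify full exceptional collections on rational surfaces with a
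negative definite anticanonical cycle of two curves. Any two of them are
related by mutations, shifts and an autoequivalence. When the
$(-2)$-curves form disjoint chains, the autoequivalence is unnecessary,
so that the Bondal--Polishchuk conjecture holds.
\end{abstract}

\section{Introduction}

The braid group acts by mutations on the full exceptional collections of
a triangulated category. In 1993, Bondal and Polishchuk \cite{BP}
conjectured that this action is transitive up to shifts. Chang, Haiden
and Schroll \cite{CHS} found counterexamples among Fukaya categories,
and Nordskova \cite{No} found one on a smooth projective threefold.

For smooth projective surfaces the conjecture is open. It was proved for
del Pezzo surfaces by Kuleshov and Orlov \cite{KO} and for the Hirzebruch
surface $\bF_2$ by Ishii, Okawa and Uehara \cite{IOU}. See also Krah
\cite{Kr} for collections of line bundles on the blow-up of $\bP^2$ at
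nine very general points. On all these surfaces $-K$ is nef. A smooth
rational curve $C$ with $C^2\le -3$ brings a new difficulty: mutating the
pair $(\scO,\scO(C))$ gives an exceptional sheaf of positive rank with
torsion along $C$, and there is no spherical twist along $C$ to remove
this torsion.

Let $Y$ be a smooth projective rational surface over $\bC$. An
{\em anticanonical cycle of length two} is a divisor
$D=D_1+D_2\in|-K_Y|$, where $D_1$ and $D_2$ are smooth rational curves
meeting transversally at two points. It is {\em negative definite} if
the matrix $(D_i\cdot D_j)$ is so. In this case one of the components
has self-intersection at most $-3$.

We prove the following:

\begin{theorem}\label{th:main}
Let $Y$ be a smooth projective rational surface with a negative definite
anticanonical cycle of length two.
\begin{enumerate}
\item Any two full exceptional collections in $D^b(Y)$ are related by
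mutations, shifts and an autoequivalence.
\item If the $(-2)$-curves on $Y$ form a (possibly empty) disjoint union
of chains, then they are related by mutations and shifts alone.
\end{enumerate}
\end{theorem}

The members of the collections are arbitrary complexes. As an example,
blow up $a\ge2$ very general points on a line and $b\ge5$ very general
points on a conic transversal to it, where $(a-1)(b-4)>4$. The restriction
$\Pic Y\to\Pic D$ is then injective, so that no curve is disjoint from
$D$, and a $(-2)$-curve must be a component of $D$. The conjecture
therefore holds on these surfaces, which have two curves of arbitrarily
negative self-intersection.

Our proof turns a full exceptional collection into a factorization of a
braid on four strands, which is the braid of a plane curve singularity or
a positive stabilization of one. The first step uses the description by
Opper \cite{Op} of spherical objects on $D$ as curves on a punctured
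torus. The uniqueness of the factorization is taken from the recent
preprint of Li, Li and Sun \cite{LLS} on the symplectic isotopy problem,
on which our result depends. The dictionary between exceptional
collections and Dehn twists on a torus comes from mirror symmetry; see
\cite{AKO}, \cite{Au} and especially Hacking and Keating \cite{HK}.
Restriction to an anticanonical divisor was applied to the transitivity
problem in \cite{KO} and, for Fano threefolds, by Nordskova and Van den
Bergh \cite{NV}.

We do not settle the conjecture for longer cycles or for cycles which
are not negative definite. The assumption in (2) is used only through a
theorem of Uehara \cite{Ue} on autoequivalences, and his conjecture in
the same paper would remove it.

\section{Exceptional collections}

In this section $Y$ is any smooth projective rational surface, $D^b(Y)$
is its bounded derived category of coherent sheaves, and $\rho(Y)$ is its
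Picard number. All functors are derived, and $\Hom^\bullet$ is the graded
space of morphisms of all degrees.

\begin{definition}
A sequence $\scE=(E_1,\dots,E_N)$ generating $D^b(Y)$ is a {\em full
exceptional collection} if $\Hom^\bullet(E_j,E_j)=\bC$ for all $j$ and
$\Hom^\bullet(E_l,E_j)=0$ for $l>j$. A {\em mutation} is the replacement
of two adjacent members $(E,F)$ by $(L_EF,E)$, where
$$
 L_EF=\Cone(\Hom^\bullet(E,F)\otimes E\to F),
$$
or the inverse of this operation. Two collections are {\em equivalent}
if they are related by mutations and shifts of their members.
\end{definition}

We use two standard facts \cite{Bo}. Two full exceptional collections
which agree in all but one position agree in that position up to a shift.
Mutating $E_1$ to the last position gives a shift of $E_1(-K_Y)$, so that
$\scE$ is equivalent to $\scE\otimes\scO_Y(K_Y)$.

If $\pi:Y\to Y'$ contracts a $(-1)$-curve $e$ and $\scE'$ is a full
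exceptional collection on $Y'$, then
$$
 \pi^\sharp\scE'=(\scO_e(-1),\pi^*\scE')
$$
is one on $Y$ by Orlov \cite{Or}. This construction respects equivalence.
On $\bP^2$ there is only one equivalence class \cite{KO}, which we call
$\std(\bP^2)$. Let $\std(\bF_n)$ be the class of
\begin{equation}\label{eq:ruled}
 (\scO,\scO(f),\scO(s),\scO(s+f)),
\end{equation}
where $f$ is a fiber and $s\cdot f=1$. Mutations within either of the two
pairs twist that pair by multiples of $f$, so that the choice of $s$ does
not matter. For $n=0,1$ this is again the only class by \cite{KO}.

The next proposition is a version of the canonical decomposition of
Elagin, Schneider and Shinder \cite{ESS}. We give a direct proof.

\begin{proposition}\label{pr:standard}
These classes extend to an assignment of an equivalence class $\std(Y)$
to every $Y$ in such a way that $\std(Y)=\pi^\sharp\std(Y')$ for every
contraction $\pi:Y\to Y'$ of a $(-1)$-curve.
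\end{proposition}

\begin{proof}
We use induction on $\rho(Y)$. By \cite{KO}, we may assume that
$\rho(Y)\ge3$ and that $Y$ is not a del Pezzo surface. Each $(-1)$-curve
$e$ gives a class $\std_e=\pi^\sharp\std(Y')$, and we must show that these
classes coincide.

If $e$ and $e'$ are disjoint, then $\std_e=\std_{e'}$ by the induction
hypothesis, since a mutation transposes $\scO_e(-1)$ and $\scO_{e'}(-1)$.

If $e\cdot e'=1$, then $f=e+e'$ is a fiber of a ruling. When
$\rho(Y)\ge4$, another fiber contains a $(-1)$-curve, and the previous
case gives $\std_e=\std_{e'}$. When $\rho(Y)=3$, choose $s$ with
$s\cdot e=0$ and $s\cdot e'=1$. The class $\std_e$ contains $\scO_e(-1)$
followed by (\ref{eq:ruled}). Move $\scO_e(-1)$ to the end, where it
becomes $\scO_e$, and then mutate it one step to the left. Up to shifts,
we obtain
$$
 (\scO,\scO(f),\scO(s),\scO(s+e'),\scO(s+f))\in\std_e.
$$
The same computation for $e'$ and $s-e$ gives
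$$
 (\scO,\scO(f),\scO(s-e),\scO(s),\scO(s+e'))\in\std_{e'}.
$$
After mutating $\scO(s+f)$ two steps to the left, these collections agree
outside the third position. Hence $\std_e=\std_{e'}$.

For an ample $\bR$-divisor $A$, let $t$ be the minimum of $A\cdot e$ over
all $(-1)$-curves, and let $R(A)$ be the finite non-empty set of those
attaining it. Since $\rho(Y)\ge3$, every $K_Y$-negative extremal ray is
spanned by a $(-1)$-curve, so that $A+tK_Y$ is nef by the cone theorem.
It is non-zero since $-K_Y$ is not ample. For distinct $e,e'\in R(A)$, it
is orthogonal to $e+e'$, and the Hodge index theorem gives $(e+e')^2\le0$,
that is, $e\cdot e'\le1$. Thus $\std_e$ for $e\in R(A)$ depends only on
$A$. Since $R(A')\subset R(A)$ for $A'$ near $A$, this class is locally
constant, and hence constant, on the ample cone. Finally, every
$(-1)$-curve $e$ belongs to $R(\pi^*H-\varepsilon e)$ for $H$ ample on
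$Y'$ and $\varepsilon>0$ small.
\end{proof}

For a spherical object $S$, we write
$T_SG=\Cone(\Hom^\bullet(S,G)\otimes S\to G)$ for the twist
autoequivalence of Seidel and Thomas \cite{ST}.

\begin{proposition}\label{pr:invariance}
The class $\std(Y)$ is preserved by automorphisms of $Y$, by tensor
products with line bundles, and by the twists $T_{\scO_C(a)}$ along
$(-2)$-curves $C$.
\end{proposition}

\begin{proof}
The claim for automorphisms holds since $\std(Y)$ involves no choices.

For line bundles, the case of $\bP^2$ is clear. On $\bF_n$, we have seen
that twisting by $f$ is realized by mutations. Moving the first pair of
(\ref{eq:ruled}) to the end realizes twisting by $s$, because $-K_Y-2s$ is
a multiple of $f$. The general case follows by induction, since $\Pic Y$
is generated by $\pi^*\Pic Y'$ and $K_Y$.

Since $T_{\scO_C(a-1)}T_{\scO_C(a)}\cong-\otimes\scO_Y(C)$ by \cite{IU},
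it remains to treat $S=\scO_C(-1)$. We use induction on $\rho(Y)$. If
$\rho(Y)=2$, then $Y=\bF_2$, which has only one class by \cite{IOU}.

Let $\rho(Y)\ge3$. For an ample $H$, the class
$A=H+\frac12(H\cdot C)C$ is nef and orthogonal to $C$. We choose $H$ so
that $A$ is not proportional to $K_Y$. Let $e$ be a $(-1)$-curve
minimizing $t=A\cdot e$, which exists since $A\cdot e\ge H\cdot e$. As
before $A+tK_Y$ is nef and non-zero, and it is orthogonal to $e$ and $C$.
Putting $m=e\cdot C$, we obtain $2m^2-4=(2e+mC)^2\le0$, so that $m\le1$.

If $m=0$, then $T_S$ fixes $\scO_e(-1)$ and $S$ is the pull-back of the
corresponding object on $Y'$. The claim follows from the induction
hypothesis.

If $m=1$, let $\phi:Y\to Y''$ contract $e$ and then the image of $C$. The
class $\std(Y)$ contains a collection $(G_1,G_2,\phi^*\scE'')$, where
$G_1=\scO_e(-1)$ and $G_2$ is a line bundle on $e+C$ fitting into a
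non-split sequence
$$
 0\to G_1\to G_2\to S\to0.
$$
Since $\phi_*S=0$ and $K_Y\cdot C=0$, Serre duality shows that $T_S$ fixes
the members of $\phi^*\scE''$. Since $\Hom^\bullet(S,G_1)=\bC[-1]$, we
have $T_SG_1\cong G_2$. The collection $(G_2,T_SG_2,\phi^*\scE'')$
therefore agrees with a mutation of the original one outside the second
position.
\end{proof}

Now let $i:D\to Y$ be the inclusion of an anticanonical cycle of length
two, not necessarily negative definite. The dualizing sheaf of $D$ is
trivial, and $S\in\Perf(D)$ is spherical if
$\Hom^\bullet(S,S)=\bC\oplus\bC[-1]$. The following facts are well known
in the theory of spherical functors; see \cite{ST} and \cite{HK}.

\begin{proposition}\label{pr:restriction}
Let $(E_1,\dots,E_N)$ be a full exceptional collection on $Y$ and put
$S_j=i^*E_j$.
\begin{enumerate}
\item Each $S_j$ is spherical. For $j<l$, restriction induces
$\Hom^\bullet(E_j,E_l)\cong\Hom^\bullet(S_j,S_l)$, and
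$i^*L_{E_j}E_l\cong T_{S_j}S_l$.
\item For any sheaf $G\in\Perf(D)$, we have
$T_{S_1}\cdots T_{S_N}G\cong G\otimes\scO_Y(K_Y)|_D[2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $E,F\in D^b(Y)$, the triangle $F(K_Y)\to F\to i_*i^*F$ and Serre
duality give a triangle
\begin{equation}\label{eq:triangle}
 \Hom^\bullet(F,E)^\vee[-2]\to\Hom^\bullet(E,F)
 \to\Hom^\bullet(i^*E,i^*F).
\end{equation}
This proves (1).

Let $A_j\to i_*G$ be the projection of $i_*G$ to
$\langle E_j,\dots,E_N\rangle$ given by the right adjoint of the
inclusion, with $A_{N+1}=0$. Put $G_j=\Cone(i^*A_j\to G)$. There is a
triangle $A_{j+1}\to A_j\to V\otimes E_j$ for a graded vector space $V$,
and the octahedral axiom gives a triangle
$$
 V\otimes S_j\to G_{j+1}\to G_j.
$$
We have $\Hom^\bullet(E_j,A_{j+1})\cong\Hom^\bullet(S_j,i^*A_{j+1})$ by
(\ref{eq:triangle}), and $\Hom^\bullet(E_j,A_j)\cong\Hom^\bullet(S_j,G)$ by
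adjunction. By the five lemma, the induced map
$V\to\Hom^\bullet(S_j,G_{j+1})$ is an isomorphism. Hence
$G_j\cong T_{S_j}G_{j+1}$, and
$$
 T_{S_1}\cdots T_{S_N}G\cong G_1=\Cone(i^*i_*G\to G).
$$
The cohomology sheaves of $i^*i_*G$ are $G$ in degree $0$ and $G(-D)$ in
degree $-1$, which proves (2).
\end{proof}

\section{Braid monodromy}

We begin with spherical objects on $D$. Let $\Sigma$ be a torus with two
punctures. Choose disjoint simple closed curves $a_1$ and $a_3$ cutting
$\Sigma$ into two once-punctured annuli, and a simple closed curve $a_2$
crossing each of them once. Curves are considered up to isotopy, and
$\tau_c$ is the Dehn twist along $c$. We need the following part of the
classification in \cite[Theorem A and \S\S4--6]{Op}. See also \cite{BD}
for the images of skyscraper sheaves and \cite{LP} for the underlying
mirror symmetry.

\begin{theorem}[Opper]\label{th:opper}
For a suitable orientation of $\Sigma$, one can assign a non-separating
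simple closed curve $\gamma(S)$ to each spherical object $S\in\Perf(D)$,
considered up to isomorphism and shift, so that
\begin{enumerate}
\item $\gamma(T_SS')=\tau_{\gamma(S)}(\gamma(S'))$,
\item $\gamma(\scO_D)=a_2$, and
\item $\gamma(S)=a_1$ (resp.\ $a_3$) if and only if $S$ is a shift of
$\scO_x$ for a smooth point $x$ of $D$ lying on $D_1$ (resp.\ $D_2$).
\end{enumerate}
\end{theorem}

Let $B_n$ be the braid group with generators $\sigma_1,\dots,\sigma_{n-1}$,
and let $\Delta_n^2$ be the full twist, which generates the center for
$n\ge3$. A {\em half twist} is a conjugate of $\sigma_1$. It is classical
that $\sigma_j\mapsto\tau_{a_j}$ identifies $B_4/\langle\Delta_4^2\rangle$
with the pure mapping class group of $\Sigma$, and that this group acts
transitively on non-separating curves (see \cite{FM}). Since $\Delta_4^2$
has exponent sum $12$, the twist $\tau_{\gamma(S)}$ has a unique lift
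$$
 h(S)\in B_4
$$
of exponent sum one, and this lift is a half twist. By uniqueness,
\begin{equation}\label{eq:conjugation}
 h(T_SS')=h(S)\,h(S')\,h(S)^{-1}.
\end{equation}

For a smooth point $x\in D$, the twist $T_{\scO_x}$ is the tensor product
with $\scO_D(x)$ \cite{ST}. Every line bundle $L$ on $D$ is represented by
a divisor supported on the smooth locus. Hence, if $L$ has degrees
$(d_1,d_2)$ on the two components, then
\begin{equation}\label{eq:tensor}
 h(S\otimes L)=\sigma_1^{d_1}\sigma_3^{d_2}\,h(S)\,
 \sigma_3^{-d_2}\sigma_1^{-d_1}.
\end{equation}

\begin{proposition}\label{pr:linebundle}
If $L$ is a line bundle and $h(S)=h(L)$, then $S$ is a shift of a line
bundle with the same degrees as $L$.
\end{proposition}

\begin{proof}
By (\ref{eq:tensor}) we may assume $L=\scO_D$, so that $\gamma(S)=a_2$.
Fix a smooth point $x$ of $D$ on $D_1$ and write
$S=T_{\scO_x}T_{\scO_D}S'$. Since $\tau_{a_1}\tau_{a_2}(a_1)=a_2$, we have
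$\gamma(S')=a_1$. Thus $S'$ is a shift of $\scO_y$ for some $y\in D_1$, and
$S$ is a shift of $\scO_D(x-y)$.
\end{proof}

\begin{definition}
A {\em factorization} of $\beta\in B_n$ is a sequence $(h_1,\dots,h_N)$ of
half twists with $h_1\cdots h_N=\beta$. A {\em Hurwitz move} replaces
$(h_j,h_{j+1})$ by $(h_jh_{j+1}h_j^{-1},h_j)$. Two factorizations are
{\em Hurwitz equivalent} if they are related by Hurwitz moves and their
inverses.
\end{definition}

For a full exceptional collection $\scE=(E_1,\dots,E_N)$ on $Y$, put
$$
 h(\scE)=(h(i^*E_1),\dots,h(i^*E_N)).
$$
By Proposition \ref{pr:restriction}(1) and (\ref{eq:conjugation}), a
mutation of $\scE$ induces the Hurwitz move of $h(\scE)$ at the same
position. In particular, every sequence Hurwitz equivalent to $h(\scE)$
comes from a collection equivalent to $\scE$.

\begin{theorem}\label{th:product}
Let $D\subset Y$ be an anticanonical cycle of length two, and put
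$u_j=K_Y\cdot D_j=-2-D_j^2$. For every full exceptional collection $\scE$
on $Y$, the sequence $h(\scE)$ is a factorization of
$$
 \beta(u_1,u_2)=\Delta_4^2\,\sigma_1^{u_1}\sigma_3^{u_2}.
$$
\end{theorem}

\begin{proof}
Let $g$ be the product of $h(\scE)$ and put
$g'=\sigma_1^{u_1}\sigma_3^{u_2}$. Proposition \ref{pr:restriction}(2),
(\ref{eq:conjugation}) and (\ref{eq:tensor}) show that
$g\,h(G)\,g^{-1}=g'\,h(G)\,g'^{-1}$ for every spherical sheaf $G$. Taking
for $G$ the sheaf $\scO_D$ and a skyscraper sheaf on each component, we
see that $g'^{-1}g$ commutes with $\sigma_1,\sigma_2,\sigma_3$. It is
therefore a power of $\Delta_4^2$. Its exponent sum is $N-u_1-u_2$, where
$N$ is the rank of $K_0(Y)$. By Noether's formula,
$N=12-K_Y^2=12+u_1+u_2$. Hence $g'^{-1}g=\Delta_4^2$.
\end{proof}

Let $f(x,y)=0$ be a reduced plane curve germ of multiplicity $n$ which is
not tangent to the $y$-axis. As $x$ goes around a small circle, the $n$
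small roots in $y$ trace out an element of $B_n$. We call its conjugates
{\em algebraic braids}. The closure of such a braid is the transverse
link of the singularity.

\begin{theorem}[Li--Li--Sun \cite{LLS}]\label{th:lls}
\ 
\begin{enumerate}
\item Any two factorizations of an algebraic braid are Hurwitz
equivalent.
\item For any $\beta\in B_n$, appending $\sigma_n$ gives a bijection from
the Hurwitz classes of factorizations of $\beta$ to those of
$\beta\sigma_n\in B_{n+1}$.
\end{enumerate}
\end{theorem}

Here (2) is \cite[Theorem 16.1]{LLS}. Statement (1) combines two results.
By \cite[Theorem 14.1]{LLS}, Hurwitz classes, with no quotient by
simultaneous conjugation, correspond to embedded symplectic surfaces in
the four-ball filling the closed braid, up to isotopy relative to the
boundary. By \cite[Theorem 17.1]{LLS}, an algebraic link has exactly one
such filling.

\begin{proposition}\label{pr:normalform}
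Assume that $D$ is negative definite. Then every full exceptional
collection on $Y$ is equivalent, after tensoring with a line bundle, to a
collection whose restriction to $D$ is
\begin{equation}\label{eq:normalform}
 (\scO_{x_1},\dots,\scO_{x_k},\scO_D,L,L^{\otimes2}).
\end{equation}
Here $k=\rho(Y)-1$, the $x_j$ are smooth points of $D$, not necessarily
distinct, and $L$ is a line bundle of degrees $(1,2)$.
\end{proposition}

\begin{proof}
Any line bundle $L_0$ of degrees $(1,2)$ embeds $D$ into $\bP^2$ as the
union of a line and a conic. Applying Theorem \ref{th:product} to the
collection $(\scO,\scO(1),\scO(2))$ on this plane gives
$$
 h(\scO_D)\,h(L_0)\,h(L_0^{\otimes2})=\Delta_4^2\,\sigma_1^{-3}\sigma_3^{-6}.
$$
Since $u_1,u_2\ge-1$, we obtain a factorization
\begin{equation}\label{eq:model}
 (\underbrace{\sigma_1,\dots,\sigma_1}_{u_1+3},
  \underbrace{\sigma_3,\dots,\sigma_3}_{u_2+6},
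  h(\scO_D),h(L_0),h(L_0^{\otimes2}))
\end{equation}
of $\beta(u_1,u_2)$.

We check in the Appendix that $\beta(u_1,u_2)$ is either algebraic, or
conjugate to $\beta'\sigma_3$ for an algebraic braid $\beta'\in B_3$.
Conjugate braids have the same number of Hurwitz classes of
factorizations, so that $\beta(u_1,u_2)$ has only one by Theorem
\ref{th:lls}. By Theorem \ref{th:product}, the given collection is
equivalent to a collection
$$
 \scF=(F_1,\dots,F_k,G_0,G_1,G_2)
$$
for which $h(\scF)$ is (\ref{eq:model}). By Theorem \ref{th:opper}(3) and
Proposition \ref{pr:linebundle}, we can shift its members so that
$i^*F_j\cong\scO_{x_j}$ and $i^*G_l$ is a line bundle of degrees $(l,2l)$.

Thus $F_j$ has rank zero and $G_l$ has rank one. Put $e_j=c_1(F_j)$ and
$M_l=c_1(G_l)$. Taking determinants gives $i^*G_l\cong\scO_Y(M_l)|_D$. By
the Riemann--Roch theorem,
$$
 \chi(F_j,F_{j'})=-e_j\cdot e_{j'},\qquad
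 0=\chi(G_l,F_j)=\chi(Y,F_j)-M_l\cdot e_j.
$$
The first equation shows that the $e_j$ are mutually orthogonal and have
square $-1$. Their orthogonal complement in $\Pic Y$ is therefore free of
rank one. By the second equation, it contains $M_1-M_0$ and $M_2-M_1$.
Both classes have degree $3$ on $D$, so that they are equal. Hence
$\scF\otimes\scO_Y(-M_0)$ restricts to (\ref{eq:normalform}) with
$L=\scO_Y(M_1-M_0)|_D$.
\end{proof}

To return from $D$ to $Y$, we use two results on derived equivalences.
Neither applies to surfaces with a relatively minimal elliptic fibration,
but such a surface has $K^2=0$.

\begin{theorem}\label{th:equivalences}
Let $Y$ be a smooth projective rational surface with $K_Y^2<0$.
\begin{enumerate}
\item {\rm (Kawamata \cite[Theorem 1.6]{Ka})} A smooth projective surface
derived equivalent to $Y$ is isomorphic to $Y$.
\item {\rm (Uehara \cite{Ue})} If the $(-2)$-curves on $Y$ form a disjoint
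union of chains, then the autoequivalence group of $D^b(Y)$ is generated
by the shift, automorphisms, tensor products with line bundles, and the
twists $T_{\scO_C(a)}$ along $(-2)$-curves.
\end{enumerate}
\end{theorem}

We can now prove the main theorem in a slightly more precise form.

\begin{theorem}\label{th:precise}
Let $Y$ be a smooth projective rational surface with a negative definite
anticanonical cycle of length two. Every full exceptional collection on
$Y$ belongs to $\Phi(\std(Y))$ for some autoequivalence $\Phi$ of $D^b(Y)$.
If the $(-2)$-curves on $Y$ form a disjoint union of chains, then it
belongs to $\std(Y)$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:normalform}, it suffices to prove the first
assertion for a collection $\scF$ restricting to (\ref{eq:normalform}).
Embed $D$ into $\bP^2$ by $L$. Let $Y'$ be obtained by blowing up
$x_k,x_{k-1},\dots,x_1$ in this order, each time on the strict transform
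of $D$. At every stage the strict transform is anticanonical, maps
isomorphically to $D$, and meets the new exceptional curve transversally
at the chosen point. Applying $\pi^\sharp$ repeatedly to
$(\scO,\scO(1),\scO(2))$, we obtain a collection $\scF'\in\std(Y')$ which
also restricts to (\ref{eq:normalform}).

Fix dg enhancements in which the restrictions to $D$ are dg functors. The
{\em directed subcategory} on a sequence of objects $(X_1,\dots,X_N)$ has
the given morphism complex from $X_j$ to $X_l$ for $j<l$, the multiples
of the identity for $j=l$, and zero for $j>l$. Up to quasi-equivalence,
it depends only on the isomorphism classes of the objects
\cite[\S5]{Se}. For a full exceptional collection, it is quasi-equivalent
to the full subcategory on these objects, and its twisted complexes
recover the derived category \cite{BK}.

By Proposition \ref{pr:restriction}(1), the directed subcategories on
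$\scF$ and on $\scF'$ are both quasi-equivalent to the one on
(\ref{eq:normalform}). Hence there is an equivalence $D^b(Y')\to D^b(Y)$
sending $\scF'$ to $\scF$. Since $K_Y^2=D^2<0$, Theorem
\ref{th:equivalences}(1) gives an isomorphism $Y'\cong Y$, and it
identifies $\std(Y')$ with $\std(Y)$. This proves the first assertion.

Under the assumption on $(-2)$-curves, every autoequivalence preserves
$\std(Y)$ by Theorem \ref{th:equivalences}(2) and Proposition
\ref{pr:invariance}. This proves the second assertion.
\end{proof}

Since autoequivalences commute with mutations and shifts, Theorem
\ref{th:main} follows.

\section{Appendix}

Here we identify the braid $\beta(u_1,u_2)$ for a negative definite cycle.
Negative definiteness means that $D_1^2<0$, $D_2^2<0$ and $D_1^2D_2^2>4$.
Hence either $u_1,u_2\ge0$, or one of them is $-1$ and the other is at
least $3$.

If $u_1,u_2\ge0$, consider the germ of multiplicity four
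$$
 \bigl((y+2x)^2-x^{u_1+2}\bigr)\bigl((y-2x)^2-x^{u_2+2}\bigr)=0.
$$
Its roots are
$$
 y=x\,(-2\pm x^{u_1/2}),\qquad y=x\,(2\pm x^{u_2/2}).
$$
As $x$ goes around a small circle, the two pairs in parentheses rotate in
disjoint disks and trace out $\sigma_1^{u_1}\sigma_3^{u_2}$. The common
factor $x$ adds one full twist. Thus $\beta(u_1,u_2)$ is algebraic.

In the other case, conjugation by the Garside element $\Delta_4$ exchanges
$\sigma_1$ and $\sigma_3$, so that we may assume $u_2=-1$ and $u_1=u\ge3$.
Put $w=\sigma_2\sigma_1^2\sigma_2$. The relations
$$
 \Delta_3^2=w\,\sigma_1^2,\qquad \Delta_4^2=\Delta_3^2\,\sigma_3\,w\,\sigma_3
$$
give $\beta(u,-1)=\sigma_1^u\,\Delta_3^2\,\sigma_3\,w$, and hence
$$
 w\,\beta(u,-1)\,w^{-1}=\Delta_3^4\,\sigma_1^{u-2}\cdot\sigma_3.
$$
The germ of multiplicity three
$$
 \bigl((y+2x^2)^2-x^{u+2}\bigr)(y-2x^2)=0
$$
has the roots $y=x^2(-2\pm x^{(u-2)/2})$ and $y=2x^2$. They trace out
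$\Delta_3^4\sigma_1^{u-2}$, which is therefore an algebraic braid.

\end{document}
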